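\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\covol}{covol}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{no}[theorem]{\S}
\newtheorem{remark}[theorem]{Remark}

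\begin{document}

\title[Integrability by direct counting]{Integrability of Siegel-Radon transforms by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Hartnick have shown that a cross section induced from a separated cross section is integrable, and hence carries a Siegel-Radon transform, whenever the return times lie in an approximate lattice which is compatible with the inducing subgroup. We prove this criterion in half a page from one counting inequality and the uniqueness of Haar measure. The argument uses no transverse measures, covers the uniform and the non-uniform case together, and bounds the Siegel constant explicitly.

We also give short, self-contained proofs of their results on hulls, on Siegel duality and on aperiodic Zak transforms. The eigenfunctions needed for the Zak transforms are obtained from an explicit formula.
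\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the finiteness statement behind mean value formulas of Siegel type \cite{Siegel,Veech}. In \cite{BH}, Bj\"orklund and Hartnick construct a Siegel-Radon transform for every cross section which satisfies a first moment condition called integrability. Their new examples come from a criterion which derives this condition from the presence of an approximate lattice. The proof of the criterion in \cite{BH} goes through a substantial amount of transverse measure theory, and our aim is to show that none of it is needed. We will
\begin{itemize}
\item prove the integrability criterion, in its full generality, by a direct count;
\item deduce the integrability of hull systems;
\item give short proofs of the other results stated in the introduction of \cite{BH}, namely Siegel duality and the existence of aperiodic Zak transforms.
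\end{itemize}
No result of \cite{BH} is used in the proofs.

\subsection{Induced systems and the integrability criterion}

Let $G$ be a unimodular locally compact second countable group, $H<G$ a closed unimodular subgroup and $\pi:G\to H\backslash G$ the quotient map. The invariant measures $m_G$, $m_H$ and $m_{H\backslash G}$ are normalized so that Weil's integration formula holds. Let $X$ be a standard Borel $G$-space with an invariant probability measure $\mu$.

\begin{no}
A \emph{$(G,H)$-cross section} is an $H$-invariant Borel set $Y\subset X$ which meets every $G$-orbit. Its hitting time sets are
\[
Y_x:=\{Hg\in H\backslash G\mid g.x\in Y\}\qquad(x\in X).
\]
For $p\in[1,\infty]$, the system $(X,Y,\mu)$ is \emph{$p$-integrable} if $x\mapsto|Y_x\cap L|$ belongs to $L^p(X,\mu)$ for all compact $L\subset H\backslash G$. For $p=1$ we just say \emph{integrable}.

Now let $Z\subset X$ be a Borel set which meets every $G$-orbit, and put
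\[
Z_x:=\{g\in G\mid g.x\in Z\}\qand\Lambda(Z):=\bigcup_{z\in Z}Z_z.
\]
If $e$ is isolated in the \emph{return time set} $\Lambda(Z)$, then $Z$ is a \emph{separated cross section}, and $Y:=H.Z$ is the $(G,H)$-cross section \emph{induced} by $Z$.
\end{no}

\begin{definition}
An \emph{approximate lattice} in $G$ is a discrete\footnote{As usual in this subject, discrete sets are understood to be closed, that is, locally finite. See \cite{MachadoDef} for a comparison of the various notions of approximate lattice.} symmetric set $\Lambda\ni e$ such that $\Lambda^2\subset\Lambda F$ for a finite set $F$ and $G=\Lambda\cF$ for a Borel set $\cF$ of finite measure. It is \emph{uniform} if $\cF$ can be taken compact. The pair $(H,\Lambda)$ is a \emph{(uniform) compatible pair} if $\Lambda$ and $\Lambda\cap H$ are (uniform) approximate lattices in $G$ and $H$ respectively.
\end{definition}

Our main concern is the following result, which is \cite[Theorem 4]{BH}.

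\begin{mainthm}[Integrability criterion]\label{ThmA}
Let $(H,\Lambda)$ be a compatible pair, let $Z\subset X$ be a separated cross section with $\Lambda(Z)\subset\Lambda$, and let $Y=H.Z$.
\begin{enumerate}[(i)]
\item The system $(X,Y,\mu)$ is integrable.
\item If the pair is uniform, then the system is $p$-integrable for all $p\in[1,\infty]$.
\end{enumerate}
\end{mainthm}

\begin{no}
The proof can be summarized in two sentences. Write $H=(\Lambda\cap H)\cF$; then every coset $Hg$ which meets $Z_x$ contains a point of the uniformly discrete set $Q_x=(\Lambda\cap H)Z_x$ inside $\cF g$. Since $Q_x$ is a stationary random set, the expected number of its points in a region is proportional to the volume of the region, and the relevant region has finite volume.

In \cite{BH}, Part (i) is proved as follows. The transverse measure of $Z$ is induced to an $H$-invariant measure on $Y$, using the correspondence from \cite{BHK} (since extended in \cite{ABC}). Finiteness of this measure is shown to be equivalent to integrability by means of a second transverse measure on an intersection space and a partition of unity \cite[Subsection 5.1]{BH}. Finiteness is then checked by inducing from the larger cross section $(\Lambda\cap H).Z$ and comparing the two induced measures \cite[Subsection 5.3]{BH}. Part (ii) has a separate combinatorial proof, written under the additional assumption that $Z$ is cocompact \cite[Subsection 5.2]{BH}. We are not aware of any other proof.

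From \cite{BH} we keep one idea: to enlarge $Z$ by $\Lambda\cap H$, and to observe that the return times then stay in $\Lambda^3$. Our contribution is the inequality \eqref{Count} below, which replaces all the other steps and requires no cocompactness. Identifying an expected counting measure through its invariance is a classical device, used for instance in \cite{Veech} and, for hulls, in \cite{BHAL}. Related comparisons between an approximate lattice, its intersection with a subgroup and its projection appear in \cite{MachadoSadic}.
\end{no}

\subsection{Hull systems}

\begin{no}
The group $G$ acts on the compact space of its closed subsets, with the Chabauty-Fell topology, by $g.P:=Pg^{-1}$. The \emph{hull} $X(P_o)$ of a non-empty closed set $P_o$ consists of the non-empty sets in its orbit closure, and $P_o$ is \emph{measured} if $X(P_o)$ carries an invariant probability measure. We put
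\[
Z(P_o):=\{P\in X(P_o)\mid e\in P\}\qand Y(P_o):=H.Z(P_o).
\]
Thus $Z(P_o)_P=P$, and $P\in Y(P_o)$ if and only if $P\cap H\neq\emptyset$. The next statement is \cite[Theorem 5]{BH}.
\end{no}

\begin{mainthm}\label{ThmB}
If $(H,\Lambda)$ is a compatible pair and $P_o\subset\Lambda$, then $(X(P_o),Y(P_o),\mu)$ is integrable for every invariant probability measure $\mu$ on $X(P_o)$.
\end{mainthm}

\subsection{Siegel duality}

\begin{no}
Let $\chi$ be a unitary character of $H$. An \emph{eigenfunction} for $\chi$ is a bounded Borel function $\psi:Y\to\C$ with $\psi(h^{-1}.y)=\chi(h)\psi(y)$ for all $h\in H$ and $y\in Y$. (Eigenfunctions defined on an invariant conull set are extended by zero.) We write ${}^0\Ind_H^G(\chi)$ for the space of continuous functions $f$ on $G$ with $f(hg)=\chi(h)f(g)$ and $|f|\in C_c(H\backslash G)$. The group $G$ acts on it by right translations, and $\Ind_H^G(\chi)$ is its completion in the norm $\|f\|^2=\int_{H\backslash G}|f|^2\dd m_{H\backslash G}$. For $f\in{}^0\Ind_H^G(\chi)$ the \emph{twisted Siegel-Radon transform} is
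\[
S_\psi f(x):=\sum_{Hg\in Y_x}f(g)\psi(g.x).
\]
The following theorem combines Proposition 1 and Theorems 2 and 3 of \cite{BH}; see Remark \ref{RemForms}.
\end{no}

\begin{mainthm}\label{ThmC}
Let $(X,Y,\mu)$ be integrable.
\begin{enumerate}[(i)]
\item There is a unique Borel measure $\sigma$ on $Y$ such that for all Borel functions $F\geq0$ on $G\times Y$,
\begin{equation}\label{Campbell}
\int_X\sum_{Hg\in Y_x}\int_HF(hg,hg.x)\dd m_H(h)\dd\mu(x)=\int_{G\times Y}F\dd(m_G\otimes\sigma).
\end{equation}
This measure is finite and $H$-invariant.
\item If $\psi$ is an eigenfunction for $\chi$, then $S_\psi:{}^0\Ind_H^G(\chi)\to L^1(X,\mu)$ is well defined and equivariant. If $\phi$ is a bounded Borel function on $X$, then $S_\psi^*\phi(g):=\int_Y\phi(g^{-1}.y)\overline{\psi(y)}\dd\sigma(y)$ is bounded and Borel, and
\begin{equation}\label{Duality}
\int_XS_\psi f\cdot\overline\phi\dd\mu=\int_{H\backslash G}f\cdot\overline{S_\psi^*\phi}\dd m_{H\backslash G}\qquad(f\in{}^0\Ind_H^G(\chi)).
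\end{equation}
\end{enumerate}
\end{mainthm}

One calls $\sigma$ the \emph{$H$-transverse measure} and $\sigma(Y)$ the \emph{Siegel constant}. Formula \eqref{Campbell} is a refined Campbell theorem, as in \cite{Last,Kallenberg}. Our proof of Theorem \ref{ThmC} is a condensed form of the standard argument, which is also the one in \cite{BH}.

\subsection{Aperiodic Zak transforms}

\begin{no}\label{Heis}
Let $G=\R^n\times\R\times\R^n$ be the Heisenberg group, with product
\[
(u,t,v)(u',t',v')=(u+u',\,t+t'+\langle u,v'\rangle-\langle u',v\rangle,\,v+v'),
\]
and let $H=\{(u,t,0)\}$. A character $\xi$ of $\R$ gives a character $1\otimes\xi:(u,t,0)\mapsto\xi(t)$ of $H$. For $\xi\neq\mathbf 1$, the representation $\Ind_H^G(1\otimes\xi)$ is the Schr\"odinger representation with central character $\xi$. Fix approximate lattices $\Lambda_U,\Lambda_V\subset\R^n$ and $\Lambda_Z\subset\R$ with $\langle\Lambda_U,\Lambda_V\rangle\subset\Lambda_Z$, and set
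\[
\Lambda:=\Lambda_U\times\Lambda_Z\times\Lambda_V\qand\Lambda_Z^\eps:=\{\xi\in\widehat\R\mid|\xi(t)-1|\leq\eps\text{ for all }t\in\Lambda_Z\}.
\]
The notion of positive density is recalled in \S\ref{Density}.
\end{no}

\begin{mainthm}[Aperiodic Zak transform]\label{ThmD}
Let $P_o\subset\Lambda$. If $P_o$ has positive density, then it is measured. For every invariant probability measure $\mu$ on $X(P_o)$ and every $\eps\in(0,1)$ the following hold.
\begin{enumerate}[(i)]
\item The system $(X(P_o),Y(P_o),\mu)$ is $p$-integrable for all $p\in[1,\infty]$.
\item For every $\xi\in\Lambda_Z^\eps$, the character $1\otimes\xi$ has an eigenfunction $\psi$ on $Y(P_o)$ with $|\psi|\equiv1$.
\item If $\xi\neq\mathbf 1$ and $\psi$ is any eigenfunction for $1\otimes\xi$ which is non-zero in $L^2(\sigma)$, then $\|\psi\|_{L^2(\sigma)}^{-1}S_\psi$ extends to an isometric intertwiner
\[
\Ind_H^G(1\otimes\xi)\to L^2(X(P_o),\mu).
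\]
\item The set $\Lambda_Z^\eps$ is relatively dense. Hence so is the set of central characters of Schr\"odinger representations contained in $L^2(X(P_o),\mu)$.
\end{enumerate}
\end{mainthm}

\begin{remark}
This is \cite[Theorem 6]{BH}, which extends a result of \cite{BHNil}. The normalizing factor there is $\sigma(Y(P_o))^{-1/2}$; this presupposes $|\psi|\equiv1$, and then agrees with ours. In \cite{BH}, Part (i) is deduced from the structure theory of approximate lattices in nilpotent groups together with a coupling argument, and Part (ii) from an ergodic theorem (see \cite{Strungaru} for a related result on Meyer sets). We replace the first argument by a one-line count and the second by an explicit formula. For the remaining assertions we follow \cite{BH}.
\end{remark}

\subsection{Organization of the article}

Section \ref{SecInt} proves Theorems \ref{ThmA} and \ref{ThmB} and is independent of the later sections. Section \ref{SecDual} proves Theorem \ref{ThmC}, and Section \ref{SecZak} proves Theorem \ref{ThmD}.

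\section{Integrability of induced cross sections}\label{SecInt}

\begin{no}\label{Conventions}
We fix a Borel section $s:H\backslash G\to G$ of $\pi$ \cite[Theorem 12.17]{K}. By Weil's formula, the Borel isomorphism $(h,c)\mapsto hs(c)$ carries $m_H\otimes m_{H\backslash G}$ to $m_G$. In particular, for Borel sets $\cF\subset H$ and $L\subset H\backslash G$,
\begin{equation}\label{Box}
m_G(\cF s(L))=m_H(\cF)\,m_{H\backslash G}(L).
\end{equation}
Let $Z$ be a separated cross section and $Y=H.Z$. Directly from the definitions,
\begin{equation}\label{Basic}
Z_{g.x}=Z_xg^{-1},\qquad Z_xZ_x^{-1}\subset\Lambda(Z)\qand Y_x=\pi(Z_x).
\end{equation}
The sets $Z_x$ are countable, so $Y$ is Borel by the Lusin-Novikov theorem \cite[Theorem 18.10]{K}. All counting functions below arise by summing a non-negative Borel function over the $x$-sections of a Borel set. Such a sum is $\mu$-measurable in $x$, because the set where it exceeds a given constant is analytic \cite[Theorem 21.10]{K}.
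\end{no}

\subsection{The counting argument}

We prove a quantitative form of Theorem \ref{ThmA} under weaker hypotheses.

\begin{proposition}\label{MainProp}
Let $\Lambda\supset\Lambda(Z)$ be symmetric, let $W\subset G$ be a relatively compact open identity neighbourhood with $WW^{-1}\cap\Lambda^3=\{e\}$, and let $\cF\subset H$ be a Borel set of finite measure with $H=(\Lambda\cap H)\cF$.
\begin{enumerate}[(i)]
\item For every Borel set $L\subset H\backslash G$,
\[
\int_X|Y_x\cap L|\dd\mu(x)\leq\frac{m_H(\cF)}{m_G(W)}\,m_{H\backslash G}(L).
\]
\item If $\cF$ and $L\subset H\backslash G$ are compact, then $\sup_{x\in X}|Y_x\cap L|<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Delta:=\Lambda\cap H$ is symmetric and uniformly discrete, hence countable. Put $Q_x:=\Delta Z_x$. By \eqref{Basic} we have $Q_{g.x}=Q_xg^{-1}$ and $Q_xQ_x^{-1}\subset\Lambda^3$, so that
\begin{equation}\label{Packing}
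|Q_x\cap Wg|\leq1\qquad(x\in X,\ g\in G).
\end{equation}
Let $B\subset G$, and let $b\in B$ satisfy $Hb\in Y_x$. Then $Z_x$ meets $Hb=\Delta\cF b$, and therefore $Q_x$ meets $\cF b\subset Hb$. Since different cosets are disjoint,
\begin{equation}\label{Count}
|Y_x\cap\pi(B)|\leq|Q_x\cap\cF B|.
\end{equation}

(i) The Borel measure $E\mapsto\int_X|Q_x\cap E|\dd\mu(x)$ on $G$ is right-invariant, because $\mu$ is invariant, and it gives mass at most $1$ to $W$ by \eqref{Packing}. By uniqueness of Haar measure it equals $c\,m_G$ for some $c\leq m_G(W)^{-1}$. Taking $B=s(L)$ in \eqref{Count} and using \eqref{Box}, we get
\[
\int_X|Y_x\cap L|\dd\mu(x)\leq c\,m_G(\cF s(L))=c\,m_H(\cF)\,m_{H\backslash G}(L).
\]

(ii) Choose a compact set $B$ with $L\subset\pi(B)$, and cover the compact set $\cF B$ by $N$ right translates of $W$. Then $|Y_x\cap L|\leq N$ for all $x$ by \eqref{Count} and \eqref{Packing}.
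\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Each power $\Lambda^k\subset\Lambda F^{k-1}$ is locally finite, so a neighbourhood $W$ as in Proposition \ref{MainProp} exists. Compatibility provides the set $\cF$, which can be taken compact if the pair is uniform.
\end{proof}

\begin{remark}
It matters that $B=s(L)$ meets each coset at most once: for a compact set $B$ with interior, $\cF B$ can have infinite measure. By \eqref{Duality}, the bound in (i) says that the Siegel constant is at most $m_H(\cF)/m_G(W)$. If $\Lambda$ is a lattice, $X=\Lambda\backslash G$, $Z=\{\Lambda e\}$ and $\cF$ is a strict fundamental domain for $\Lambda\cap H$ in $H$, then \eqref{Count} is an equality for $B=s(L)$. In this case the proof yields the classical value $\covol(\Lambda\cap H)/\covol(\Lambda)$.
\end{remark}

\subsection{Application to hulls}

We use the following standard property of sets of finite local complexity.

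\begin{lemma}\label{FLC}
If $P_oP_o^{-1}$ is locally finite and $P\in X(P_o)$, then every finite subset of $P$ has a right translate inside $P_o$. In particular, $PP^{-1}\subset P_oP_o^{-1}$.
\end{lemma}

\begin{proof}
Let $P_og_k^{-1}\to P$ and $a_1,\dots,a_m\in P$, and choose $p_{i,k}\in P_o$ with $p_{i,k}g_k^{-1}\to a_i$. Then $p_{i,k}p_{1,k}^{-1}\to a_ia_1^{-1}$, and by local finiteness these sequences are eventually constant. For large $k$ and all $i$ we thus have $a_i(a_1^{-1}p_{1,k})=p_{i,k}\in P_o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Lemma \ref{FLC} we have $\Lambda(Z(P_o))\subset\Lambda^2$. Since $\Lambda^6$ is locally finite and $\Lambda^2\cap H\supset\Lambda\cap H$, Proposition \ref{MainProp} applies with $\Lambda^2$ in place of $\Lambda$.
\end{proof}

\section{Transverse measures and Siegel duality}\label{SecDual}

\begin{no}
In this section $(X,Y,\mu)$ is any integrable system; $Y$ need not be induced. Note that $Y_{a.x}=Y_xa^{-1}$ for all $a\in G$.
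\end{no}

\begin{proof}[Proof of Theorem \ref{ThmC}]
(i) The left-hand side of \eqref{Campbell} defines a measure $M$ on $G\times Y$. For compact $K\subset G$,
\[
M(K\times Y)\leq m_H(H\cap KK^{-1})\int_X|Y_x\cap\pi(K)|\dd\mu(x)<\infty.
\]
Substituting $a.x$ for $x$ shows that $M$ is invariant under $(g,y)\mapsto(ga^{-1},y)$. By uniqueness of Haar measure, $M(\,\cdot\times B)=\sigma(B)\,m_G$ for each Borel set $B\subset Y$ and some number $\sigma(B)$. Evaluating on a compact set of positive measure shows that $\sigma$ is a finite measure. Thus $M=m_G\otimes\sigma$, and this determines $\sigma$. Invariance of $m_H$ makes $M$ invariant under $(g,y)\mapsto(hg,h.y)$ for $h\in H$, so $\sigma$ is $H$-invariant.

(ii) The product $f(g)\psi(g.x)$ depends only on $Hg$ and $x$, and
\[
|S_\psi f(x)|\leq\|f\|_\infty\|\psi\|_\infty\,\bigl|Y_x\cap\supp|f|\bigr|.
\]
Hence $S_\psi f\in L^1(X,\mu)$, and equivariance follows from $Y_{a.x}=Y_xa^{-1}$. Since $\sigma$ is finite and $H$-invariant, $S_\psi^*\phi$ is a bounded Borel function with $S_\psi^*\phi(hg)=\chi(h)S_\psi^*\phi(g)$. So $f\cdot\overline{S_\psi^*\phi}$ descends to an integrable function on $H\backslash G$.

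Choose a Borel function $\rho_o\geq0$ on $H$ of integral $1$ and set $\rho(hs(c)):=\rho_o(h)$, so that $\int_H\rho(hg)\dd m_H(h)=1$ for all $g$. The function
\[
F(g,y):=\rho(g)f(g)\psi(y)\overline{\phi(g^{-1}.y)}
\]
is $m_G\otimes\sigma$-integrable and satisfies $F(hg,hg.x)=\rho(hg)f(g)\psi(g.x)\overline{\phi(x)}$. For this $F$, formula \eqref{Campbell} becomes \eqref{Duality} by Weil's formula.
\end{proof}

\begin{remark}\label{RemForms}
To obtain \cite[Proposition 1]{BH}, apply \eqref{Campbell} to the function $F(g^{-1},y)\overline{\phi(g^{-1}.y)}$ and use unimodularity. To obtain \cite[Theorem 2]{BH}, take $\chi=\mathbf 1$ and $\psi=1$. Here $S_1^*$ passes to $L^\infty(X,\mu)$, since by \eqref{Duality} it maps the indicator of a null set to a null function.
\end{remark}

\section{Aperiodic Zak transforms}\label{SecZak}

\begin{no}\label{ZakSetting}
We return to the setting of \S\ref{Heis} and fix a non-empty set $P_o\subset\Lambda$. The group $H$ is abelian and normal. We write it additively and identify $H\backslash G$ with $\R^n$ through the last coordinate. We put $\ex(\theta):=e^{2\pi i\theta}$, $\xi(t)=\ex(\lambda t)$ and $\chi:=1\otimes\xi$.

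Each coordinate of an element of $\Lambda^2$ is a sum of at most four elements of the corresponding approximate lattice. Thus $\Lambda^2$ is locally finite and Lemma \ref{FLC} applies. It follows that the differences of $Y(P_o)_P=\pi(P)$ lie in $\Lambda_V+\Lambda_V$, whence for compact $L\subset\R^n$,
\begin{equation}\label{Bounded}
|\pi(P)\cap L|\leq|(\Lambda_V+\Lambda_V)\cap(L-L)|<\infty\qquad(P\in X(P_o)).
\end{equation}
This proves Theorem \ref{ThmD}.(i).
\end{no}

\subsection{Explicit eigenfunctions}

\begin{no}
Assume that $\xi\in\Lambda_Z^\eps$ with $\eps<1$. Let $r(t)\in[-\frac12,\frac12)$ be the residue of $\lambda t$ modulo $1$. Since $|\xi(t)-1|=2\sin(\pi|r(t)|)$, we have $|r|<\frac16$ on $\Lambda_Z$. For $h=(u,t,0)$ we put $r(h):=r(t)$, so that $\chi(h)=\ex(r(h))$.

The plan is to select, equivariantly, a subset of $P\cap H$ which $\chi$ maps into a short arc, and to let $\psi(P)$ be an endpoint of that arc. The selection rests on the following inequality.
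\end{no}

\begin{lemma}\label{Parallelogram}
Let $P\in X(P_o)$. If $a$, $b$, $a+d$ and $b+d$ lie in $P\cap H$, then $|r(b-a)|+|r(d)|<\frac23$.
\end{lemma}

\begin{proof}
By Lemma \ref{FLC}, a right translation moves these four points, in this order, to points $p_i=(u_i,t_i,v)\in\Lambda$, $i=1,\dots,4$, with a common last coordinate. We have
\begin{equation}\label{Quotient}
p_ip_j^{-1}=(u_i-u_j,\ t_i-t_j-\langle u_i-u_j,v\rangle,\ 0),
\end{equation}
as well as $p_2p_1^{-1}=p_4p_3^{-1}=b-a$ and $p_3p_1^{-1}=d$. Hence both $w_i=t_i$ and $w_i=\langle u_i,v\rangle$ are solutions of $w_1+w_4=w_2+w_3$ in $\Lambda_Z$. For any such solution, $r(w_1)+r(w_4)-r(w_2)-r(w_3)$ is an integer of modulus less than $\frac23$, hence zero. The numbers
\[
\theta_i:=r(t_i)-r(\langle u_i,v\rangle)\in(-\tfrac13,\tfrac13)
\]
therefore satisfy $\theta_1+\theta_4=\theta_2+\theta_3$. By \eqref{Quotient} we have $\theta_2-\theta_1\equiv r(b-a)$ and $\theta_3-\theta_1\equiv r(d)$ modulo $1$. Consequently,
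\[
|r(b-a)|+|r(d)|\leq|\theta_2-\theta_1|+|\theta_3-\theta_1|=\max\{|\theta_4-\theta_1|,|\theta_2-\theta_3|\}<\tfrac23.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}.(ii)]
Fix an enumeration of the countable set $\Lambda^2\cap H$. Given $P\in Y(P_o)$, put $A:=P\cap H$ and $A_d:=A\cap(A-d)$. Call $d\in\Lambda^2\cap H$ \emph{admissible} if $A_d\neq\emptyset$ and $|r(b-a)|<\frac13$ for all $a,b\in A_d$. If $0$ is not admissible, then some $d\in A-A\subset\Lambda^2\cap H$ has $|r(d)|\geq\frac13$, and this $d$ is admissible by Lemma \ref{Parallelogram}. So we may define $B(P):=A_d$ for the first admissible $d$. Admissibility is unchanged when $A$ is translated, so $B(Ph)=B(P)+h$ for $h\in H$.

For $a,b,c\in B(P)$ we have $r(c-a)=r(c-b)+r(b-a)$, because the two sides differ by an integer of modulus less than $1$. Hence
\[
\psi(P):=\chi(a)\,\ex\Bigl(\sup_{c\in B(P)}r(c-a)\Bigr)
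\]
does not depend on the choice of $a\in B(P)$. Clearly $|\psi|\equiv1$ and $\psi(h^{-1}.P)=\psi(Ph)=\chi(h)\psi(P)$. Finally, by the Lusin-Novikov theorem the points of $P\cap H$ can be listed by a sequence of Borel functions of $P$. The function $\psi$ is obtained from these by countably many operations, so it is Borel.
\end{proof}

\begin{remark}
For small $\eps$ one can take $B(P)=P\cap H$. This is the regime of the construction in \cite[Subsection 8.2]{BH}, which asks for $\sup|\chi-1|<1$ on $P_oP_o^{-1}\cap H$. That condition can fail for larger $\eps<1$. For example, let $n=1$, $\Lambda_U=\Lambda_Z=\Lambda_V=\{0,\pm1\}+8\Z$ and $\lambda=\frac18$. Then $\xi\in\Lambda_Z^{4/5}$, but $\chi$ takes the value $-1$ at $(1,-1,1)(-1,1,1)^{-1}=(2,-4,0)$. Lemma \ref{Parallelogram} is what allows us to treat all $\eps\in(0,1)$.
\end{remark}

\subsection{Isometry}

We remove the off-diagonal terms by averaging, as in \cite[Subsection 8.1]{BH}.

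\begin{proof}[Proof of Theorem \ref{ThmD}.(iii)]
Let $f\in{}^0\Ind_H^G(\chi)$ and $g_v:=(0,0,v)$. Then $S_\psi f(P)=\sum_{v\in\pi(P)}a_v(P)$ with $a_v(P):=f(g_v)\psi(g_v.P)$, and by \eqref{Bounded} the number of non-zero terms is bounded. For $h=(u,0,0)$ we have $\pi(h.P)=\pi(P)$ and $g_vh=(u,-2\langle u,v\rangle,0)g_v$, so that $a_v(h.P)=\ex(2\lambda\langle u,v\rangle)a_v(P)$. Since $\mu$ is invariant, for every $u\in\R^n$,
\[
\|S_\psi f\|_{L^2(\mu)}^2=\int\sum_{v,v'\in\pi(P)}a_v(P)\overline{a_{v'}(P)}\,\ex(2\lambda\langle u,v-v'\rangle)\dd\mu(P).
\]
Average over $u\in[-R,R]^n$ and let $R\to\infty$. As $\lambda\neq0$, bounded convergence leaves only the terms with $v=v'$, and thus
\[
\|S_\psi f\|_{L^2(\mu)}^2=\int\sum_{v\in\pi(P)}|f(g_v)|^2|\psi(g_v.P)|^2\dd\mu(P)=\|\psi\|_{L^2(\sigma)}^2\|f\|^2.
\]
The last equality is \eqref{Duality} for the trivial character, applied to $|f|^2$, $|\psi|^2$ and $\phi=1$. Equivariance was shown in Theorem \ref{ThmC}.
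\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}.(iv)]
We use Meyer's theorem (\cite[Chapter II]{Meyer}, see also \cite{Moody}): if $M\subset\R$ is locally finite and relatively dense, and $M-M\subset M+F$ for a finite set $F$, then $M^\eps$ is relatively dense in $\widehat\R$ for every $\eps>0$.

To apply it we must check that $\Lambda_Z$ is relatively dense. Having finite covolume, $\Lambda_Z$ is infinite, hence unbounded in both directions. Choose $R$ with $\Lambda_Z+\Lambda_Z\subset\Lambda_Z+[-R,R]$ and $t_o\in\Lambda_Z$ with $t_o>R$. For each $t\in\Lambda_Z$ the interval $(t,t+t_o+R]$ then meets $\Lambda_Z$, so the gaps of $\Lambda_Z$ are bounded.

Finally, $\sigma\neq0$ by \eqref{Campbell}, since the hitting time sets are non-empty. So (iii) applies to the eigenfunctions from (ii) for every $\xi\in\Lambda_Z^\eps\setminus\{\mathbf1\}$.
\end{proof}

\subsection{Subsets of positive density}

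\begin{no}\label{Density}
Let $(D_k)$ be relatively compact Borel subsets of $G$ of positive measure such that $m_G(CD_k)/m_G(D_k)\to1$ for every non-empty compact set $C$. We say that $P_o$ has \emph{positive density} if $\limsup_k|P_o\cap D_k|/m_G(D_k)>0$ for such a sequence. The following is a form of Furstenberg's correspondence principle \cite{Fu}; compare \cite[Subsection 7.5]{BH}.
\end{no}

\begin{lemma}
If $P_o\subset\Lambda$ has positive density, then it is measured.
\end{lemma}

\begin{proof}
Choose a compact symmetric identity neighbourhood $C$ with $C^2\cap\Lambda^2=\{e\}$ and put $E_k:=CD_k$. Let $\mu_k$ be the image of the normalized Haar measure on $E_k$ under $g\mapsto g.P_o$. Since $gE_k\cup E_k=(gC\cup C)D_k$, we have $m_G(gE_k\triangle E_k)/m_G(E_k)\to0$ for all $g\in G$. Hence every weak-$*$ limit point of $(\mu_k)$ on the compact orbit closure of $P_o$ is invariant.

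The set $\cK$ of those $P$ in the orbit closure which meet $C$ is closed and contained in $X(P_o)$. The sets $Cp$ with $p\in P_o\cap D_k$ are disjoint subsets of $E_k$, and $g.P_o\in\cK$ for $g\in Cp$. Therefore
\[
\mu_k(\cK)\geq m_G(C)\,|P_o\cap D_k|\,/\,m_G(E_k),
\]
and so some limit point gives positive mass to $\cK$. Its normalized restriction to $X(P_o)$ is an invariant probability measure.
\end{proof}

The proof of Theorem \ref{ThmD} is now complete.

\begin{thebibliography}{99}

\bibitem{ABC} N.~Avraham-Re'em, M.~Bj\"orklund and R.~Cullman, \emph{Locally integrable cross sections and their intersection covolume}, arXiv:2509.20836.

\bibitem{BHAL} M.~Bj\"orklund and T.~Hartnick, \emph{Approximate lattices}, Duke Math. J. \textbf{167} (2018), 2903--2964.

\bibitem{BHNil} M.~Bj\"orklund and T.~Hartnick, \emph{Spectral theory of approximate lattices in nilpotent Lie groups}, Math. Ann. \textbf{384} (2022), 1675--1745.

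\bibitem{BH} M.~Bj\"orklund and T.~Hartnick, \emph{Siegel-Radon transforms of transverse dynamical systems}, arXiv:2505.05980.

\bibitem{BHK} M.~Bj\"orklund, T.~Hartnick and Y.~Karasik, \emph{Intersection spaces and multiple transverse recurrence}, J. Anal. Math. (2025), arXiv:2108.09064.

\bibitem{Fu} H.~Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Anal. Math. \textbf{31} (1977), 204--256.

\bibitem{Kallenberg} O.~Kallenberg, \emph{Invariant Palm and related disintegrations via skew factorization}, Probab. Theory Related Fields \textbf{149} (2011), 279--301.

\bibitem{K} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Last} G.~Last, \emph{Stationary random measures on homogeneous spaces}, J. Theoret. Probab. \textbf{23} (2010), 478--497.

\bibitem{MachadoSadic} S.~Machado, \emph{Approximate lattices and $S$-adic linear groups}, arXiv:2310.10246.

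\bibitem{MachadoDef} S.~Machado, \emph{The definitions of approximate lattices}, arXiv:2310.10256.

\bibitem{Meyer} Y.~Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, 1972.

\bibitem{Moody} R.~V.~Moody, \emph{Meyer sets and their duals}, in: The mathematics of long-range aperiodic order, Kluwer, 1997, 403--441.

\bibitem{Siegel} C.~L.~Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{Strungaru} N.~Strungaru, \emph{On the Bragg diffraction spectra of a Meyer set}, arXiv:1003.3019.

\bibitem{Veech} W.~A.~Veech, \emph{Siegel measures}, Ann. of Math. \textbf{148} (1998), 895--944.

\end{thebibliography}

\end{document}
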